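\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

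\begin{center}
{\LARGE\bf Normal form of arbitrary contractible subvarieties
in holomorphically symplectic manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $E$ be a compact connected analytic subset of positive dimension
in a holomorphically symplectic manifold $M$ of dimension $2n\geq 4$.
We prove that if $E$ can be contracted to a point, then it is a smooth
Lagrangian $\PP^n$, and its neighbourhood is symplectically
biholomorphic to a neighbourhood of the zero section in $T^*\PP^n$.
Nothing is assumed about the singularities, the components or the
dimension of $E$, and $M$ need not be K\"ahler. In particular, every
symplectic resolution of an isolated singularity is locally projective.
For non-isolated singularities this fails in a strong sense: we
construct a six-dimensional symplectic cone which has a symplectic
resolution, but no projective one.
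\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Contractible subvarieties and symplectic resolutions}

By a {\bf holomorphically symplectic manifold} we mean a complex
manifold $M$ together with a closed, everywhere non-degenerate
holomorphic $2$-form $\Omega$. A {\bf symplectic resolution} of a
normal complex space $Y$ is a proper bimeromorphic map $M\to Y$ from
such a manifold. We do not require this map to be projective.

\begin{definition}
A compact connected analytic subset $E\subset M$ of positive dimension
is {\bf contractible} if there are a proper map $f\colon M\to Y$ and a
point $o\in Y$ such that $E=f^{-1}(o)$ and $f$ is an isomorphism over
$Y\setminus o$. Normalizing $Y$, we always assume it to be normal.
\end{definition}

The basic example is the zero section of $T^*\PP^n$. It is contracted
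to the vertex of the cone
\[
\mathcal C_n=\{A\in\End(\C^{n+1})\ |\ \operatorname{rk}A\leq 1,\
\operatorname{tr}A=0\}.
\]
For $n\geq2$ this cone has two {\bf Springer resolutions}, both
isomorphic to $T^*\PP^n$. One of them records a line containing the
image of $A$, and the other a hyperplane contained in its kernel.

Amerik and Verbitsky \cite[Theorem 1.2]{AV} showed that every
contractible {\it smooth Lagrangian} submanifold is locally equivalent,
together with the symplectic form, to this example. Singular and
reducible $E$ have been studied for {\it projective} contractions.
Wierzba and Wi\'sniewski \cite{WW} settled the case of dimension four.
The classification in all dimensions was stated by Cho, Miyaoka and
Shepherd-Barron \cite[Theorem 8.3]{CMS}. Brion and Fu \cite{BF} proved
it for cones whose symplectic form has weight one. A proof for all
projective contractions was recently given by D.~Li and Y.~Li
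\cite{LL}, using the conical structures constructed by Xu and Zhuang
\cite{XZ} and Odaka \cite{Od}.

\subsection{Weinstein theorem without smoothness or projectivity}

We show that neither of the two hypotheses is needed.

\begin{theorem}\label{main}
Let $M$ be any holomorphically symplectic manifold of dimension
$2n\geq4$, and $E\subset M$ any contractible subset. Then $E$ is a
smooth Lagrangian submanifold isomorphic to $\PP^n$. A neighbourhood of
$E$ is isomorphic, as a holomorphically symplectic manifold, to a
neighbourhood of the zero section in $T^*\PP^n$.
\end{theorem}

The bound on the dimension is sharp, since any ADE configuration of
curves is contractible in a symplectic surface. A version for
contractions onto a base of positive dimension is given in Corollary
\ref{relative}.

The difficulty is that $E$ is a priori only Moishezon. Its curves need
not have positive degree with respect to any line bundle, so it is not
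clear that bend-and-break terminates. We leave $E$ aside and study a
projective $\Q$-factorial terminalization $M'\to Y$, which might be
singular. We show that $M'\neq Y$. A deformation argument then shows
that the singular points of $M'$ again have symplectic resolutions, so
they are known by induction. Finally, the rational curves on $M'$
exclude them. This reduces the theorem to the projective case. Thus
our proof uses the main results of the preprints \cite{XZ} and
\cite{LL}, stated below as Theorems \ref{XZ} and \ref{LL}.

It is natural to hope that the same reduction works for arbitrary
singularities. Non-projective symplectic resolutions of cones were
constructed by Arbo and Proudfoot \cite{AP} and by Kaplan and Schedler
\cite{KS2}, but in the examples known to us the cone has a projective
symplectic resolution as well. Our second result shows that this is not
a general rule.

\begin{theorem}\label{example}
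In every even dimension $\geq 6$ there is a conical symplectic variety
which has a symplectic resolution by a complex manifold, but has no
projective symplectic resolution.
\end{theorem}

We do not know whether such a variety exists in dimension four.

Theorem \ref{main} is proved in Sections \ref{sec-cone} to
\ref{sec-moser}. Theorem \ref{example} is proved in Section
\ref{sec-example}, which does not depend on \cite{XZ} or \cite{LL}.

\begin{remark}
The normal form fails if $E$ is only a fibre of a symplectic
resolution, even a smooth Lagrangian one. The Springer fibre of a long
root vector in $\mathfrak{sp}_4$ is the Hirzebruch surface
$\mathbb F_1$, and it is Lagrangian in the resolved Slodowy slice. All
compact irreducible curves which meet this fibre lie in it. This is
false for the zero section of $T^*\mathbb F_1$, as one sees from small
sections of the conormal bundle $\calo(1)$ of the $(-1)$-curve.
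\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isolated singularities with a symplectic resolution}
\label{sec-cone}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next one, $n\geq2$.

\begin{definition}
A germ $(Y,o)$ of dimension $2n$ is {\bf resolvable} if it is obtained
by contracting a subset $E$ of a holomorphically symplectic manifold $M$.
\end{definition}

The following facts hold without any projectivity assumption
\cite[Remark 2.14, Corollary 2.16, Proposition 2.17]{AV}. The
components of $E$ are Moishezon and isotropic, and $R^if_*\calo_M=0$
for $i>0$. In particular, $(Y,o)$ is a rational singularity, hence
Cohen--Macaulay, and
\begin{equation}\label{small}
\dim E\leq n\leq 2n-2 .
\end{equation}
By Hartogs' theorem, holomorphic tensors extend from $M\setminus E$ to
$M$. A symplectic form extends to a symplectic form, because its
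degeneracy locus would be a divisor. The point $o$ is singular, since
the exceptional set of a modification of a manifold is a divisor.

\begin{lemma}\label{count}
The number $N(Y,o)$ of $n$-dimensional components of $E$ depends only
on the germ $(Y,o)$.
\end{lemma}

\pf Let $M_1,M_2$ be two symplectic resolutions. Choose a manifold $W$
which dominates the blow-ups of each $M_i$ in each $n$-dimensional
exceptional component. The form $\Omega^n$ trivializes both $K_{M_1}$
and $K_{M_2}$. Let $D\subset W$ be a prime divisor over $o$, and
$c\geq n$ the codimension of its image in $M_i$. Then $\Omega^n$
vanishes along $D$ to order at least $c-1$, with equality only for the
divisor of the ordinary blow-up of this image (see \cite[\S2.3]{KM}).
So for both $i$ the number in question is the number of divisors
$D\subset W$ over $o$ along which $\Omega^n$ vanishes to order $n-1$.
\epf

\subsection{Resolvable singularities are conical}

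A normal algebraic variety is {\bf symplectic} if its smooth locus has
an algebraic symplectic form which extends regularly to a resolution.
An affine symplectic variety is {\bf conical} if it has a $\C^*$-action
contracting it to a point, for which the form is homogeneous of
positive weight. The next statement was conjectured by Kaledin.

\begin{theorem}[{\cite[Theorem 6.2 and its corollary]{XZ}}]\label{XZ}
The completion of a symplectic variety at any point is isomorphic to
the completion of a conical symplectic variety at its vertex.
\end{theorem}

\begin{corollary}\label{conical}
A resolvable germ is biholomorphic to the germ of a conical symplectic
variety at its vertex.
\end{corollary}

\pstep We check that $\Omega=d\theta$ near $E$, with $\theta$
holomorphic. Take $Y$ Stein and small. Let $W\to Y$ be a projective log
resolution, which retracts onto its exceptional divisor $D$. The form
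$\Omega$ is holomorphic on $W$, so $[\Omega]\in F^2H^2(D,\C)$. Since
$H^2(W,\calo_W)=0$, the conjugate class vanishes in $H^2(D,\calo_D)$,
that is, it lies in $F^1$. The weights of $H^2(D,\C)$ are at most $2$,
so $F^2\cap\overline{F^1}=0$ and $\Omega$ is exact. It has a
holomorphic primitive because $H^1(W,\calo_W)=0$.

\step2 An isolated singularity is the germ of an algebraic variety
\cite[Theorem 3.8]{Ar2}. On this variety choose an algebraic reflexive
$1$-form $\theta'$ with
$\theta-\theta'\in\mathfrak m_o^2\,\Omega^{[1]}_Y$. Reflexive forms are
holomorphic on $M$ by \eqref{small}, so $d\theta'$ agrees with $\Omega$
at all points of $E$. Thus $d\theta'$ makes a Zariski neighbourhood of
$o$ a symplectic variety, and Theorem \ref{XZ} applies. Formally
isomorphic germs are biholomorphic by \cite{Ar1}. \epf

The cone is smooth outside of its vertex. Gluing, we may therefore
assume that $Y$ is the whole cone, and that $f\colon M\to Y$ is proper.
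The Euler vector field extends to $M$, and it is complete because $f$
is proper. Hence the $\C^*$-action lifts to $M$.

\subsection{Resolvable singularities are not $\Q$-factorial}

We need the open cell of the Bia\l ynicki-Birula decomposition. As $M$
is not known to be K\"ahler, we construct it directly.

\begin{lemma}\label{cell}
There are a connected component $F\subset E$ of the fixed locus and an
invariant open set $M^+\supset F$, with analytic complement, such that
the action extends to a holomorphic map $a\colon\C\times M^+\to M^+$.
The map $p=a(0,\cdot)$ is a retraction of $M^+$ onto $F$, and all
weights of $TM|_F$ are non-negative.
\end{lemma}

\pf The action on $Y$ extends to a morphism $\C\times Y\to Y$, so the
action on $M$ extends to a meromorphic map
$a\colon\C\times M\dashrightarrow M$. Its indeterminacy locus has
codimension at least two. Hence the set $M^+$ of those $m$ for which
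$a$ is holomorphic at $(0,m)$ is the complement of a proper invariant
analytic subset. The map $p$ sends $M^+$ to one component $F$ of the
fixed locus.

Linearize the action of $S^1$ near a point $p(m)$, and let $\zeta$ be a
coordinate of weight $k$. For $m'$ close to $m$ and small $t$, the
holomorphic function $\zeta(a(t,m'))$ is homogeneous of degree $k$ in
$t$. It is not identically zero in $(t,m')$, so $k\geq0$. The weights
are constant along $F$, and the linearizing charts now show that
$F\subset M^+$. \epf

\begin{proposition}\label{notQ}
The cone $Y$ is not $\Q$-factorial.
\end{proposition}

\pf Suppose that it is. We claim that every non-empty invariant
hypersurface $D\subset M$ contains $E$. Indeed, $f(D)$ is an invariant
analytic hypersurface in the cone, so it is algebraic and contains $o$.
Near $o$ it is then the zero set of a function $u$. The zero set
$D\cup E$ of $u\circ f$ has pure codimension one, and \eqref{small}
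gives $E\subset D$.

It follows that $M\setminus M^+$ has codimension at least two. It also
follows that $F$ contains no hypersurface $D_F$: since $p$ is
meromorphic on $M$, the closure of $p^{-1}(D_F)$ would be an invariant
hypersurface not containing $F$. As $F$ is Moishezon, it is a point.

A linearizing coordinate $\zeta$ of weight $k$ at this point extends to
$M^+$ by the formula $\zeta(m)=t^{-k}\zeta(t\cdot m)$, with $t$ small.
It extends further to $M$ by Hartogs' theorem. So all these coordinates
are constant on $E$, and $F$ is an isolated point of $E$. This is
impossible, because $E$ is connected of positive dimension. \epf

\subsection{Symplectic resolutions of the minimal orbit closure}

The following argument is familiar in the projective setting; compare
\cite{BF}.

\begin{proposition}\label{springer}
If $(Y,o)\cong(\mathcal C_n,0)$, then a neighbourhood of $E$ is
biholomorphic to a neighbourhood of the zero section in $T^*\PP^n$,
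with $E$ going to the zero section.
\end{proposition}

\pf We may take $Y=\mathcal C_n$, with the scalar action and the
standard symplectic form, which has weight one. The action of
$G=SL_{n+1}(\C)$ lifts to $M$ in the same way as that of $\C^*$. It is
transitive on $M\setminus E$ and commutes with $\C^*$, so it preserves
$M^+$ and $F$. In particular, $M\setminus E\subset M^+$.

The symplectic form pairs the weights $k$ and $1-k$ of $TM|_F$. By
Lemma \ref{cell}, only the weights $0$ and $1$ occur. Thus $F$ is
Lagrangian, with normal bundle $T^*F$. The map
$m\mapsto\frac{\partial a}{\partial t}(0,m)$ from $M^+$ to this normal
bundle is $G\times\C^*$-equivariant, and is an isomorphism near $F$.
Hence it is an isomorphism.

The set $p(M\setminus E)$ is an open $G$-orbit in $F$. A homogeneous
space of $SL_{n+1}(\C)$ of dimension $n$ is $\PP^n$ or its dual. So
this orbit is compact, and $F\cong\PP^n$. Now $G$ is transitive on
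$M^+\setminus F\cong T^*\PP^n\setminus\PP^n$, which gives
$E\cap M^+=F$. As $E$ is connected, $E=F$. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the projective case}\label{sec-reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our aim here is to classify the resolvable germs.

\begin{theorem}\label{germ}
Every resolvable germ of dimension $2n\geq4$ is biholomorphic to
$(\mathcal C_n,0)$.
\end{theorem}

We shall deduce it from the following special case.

\begin{theorem}[{\cite[Theorem 1.1]{LL}}]\label{LL}
An isolated singularity of a symplectic variety of dimension $2n\geq4$
which has a projective symplectic resolution is biholomorphic to
$(\mathcal C_n,0)$.
\end{theorem}

\subsection{Deformations of a non-projective resolution}

A {\bf $\Q$-factorial terminalization} of a symplectic variety $Y$ is a
projective crepant birational morphism $M'\to Y$ with $M'$ terminal and
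$\Q$-factorial. It exists by \cite[Corollary 1.4.3]{BCHM}. We recall
Namikawa's results on its deformations.

\begin{theorem}[{\cite[Corollary 25]{N1}, \cite[Theorem 5.5]{N2}}]
\label{Nam}
Let $Y$ be a conical symplectic variety, and $g\colon M'\to Y$ a
$\Q$-factorial terminalization.
\begin{itemize}
\item[(i)] There is a morphism $\mathcal M'\to\mathcal Y$ of flat
algebraic families of Poisson varieties over the line, with
$\mathcal Y$ affine, which equals $g$ over $t=0$ and is an isomorphism
over $t\neq0$. The family $\mathcal M'$ is a locally trivial
deformation of $M'$.
\item[(ii)] If $Y$ has a projective symplectic resolution, then $M'$ is
smooth.
\end{itemize}
\end{theorem}

Local triviality may be understood formally or analytically, as the two
notions agree \cite{FK}.

\begin{proposition}\label{inherit}
Let $Y$ be a conical symplectic variety with resolvable vertex, and
$M'\to Y$ a $\Q$-factorial terminalization. Then all singular points of
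$M'$ are isolated and resolvable.
\end{proposition}

\pstep We first lift $\mathcal Y$ to a formal deformation of the
resolution $f\colon M\to Y$, in the spirit of \cite{KV}. Put
$U=Y\setminus o=M\setminus E$ and $A_k=\C[t]/t^{k+1}$. Let
$U_k\subset Y_k$ be the deformations over $A_k$ induced by
$\mathcal Y$. The Poisson structure makes $U_k$ symplectic over $A_k$.

Suppose that $U_{k-1}$ has been extended to a symplectic deformation
$M_{k-1}$ of $M$. By Darboux's theorem, symplectic extensions of
$M_{k-1}$ to $A_k$ exist locally and are locally isomorphic. Their
sheaf of automorphisms is the sheaf $\mathcal S=\calo/\C$ of symplectic
vector fields. So the obstruction to a global extension lies in
$H^2(M,\mathcal S)$, and the extensions form a torsor over
$H^1(M,\mathcal S)$. The same holds on $U$, compatibly with restriction.

We have $H^i(M,\calo)=0$ for $i>0$. Also
$H^1(U,\calo)=H^2(U,\calo)=0$, since $Y$ is Stein and Cohen--Macaulay
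of dimension at least four. Therefore
\[
H^1(M,\mathcal S)=H^2(M,\C),\quad H^1(U,\mathcal S)=H^2(U,\C),\quad
H^2(M,\mathcal S)=H^3(M,\C).
\]
The real codimension of $E$ is at least four. So the restriction
$H^i(M,\C)\to H^i(U,\C)$ is bijective for $i=2$ and injective for
$i=3$. The obstruction vanishes on $U$, hence on $M$, and we can choose
the extension $M_k$ so that it restricts to $U_k$. Functions extend
uniquely from $U_k$ to $M_k$. This gives compatible maps
$f_k\colon M_k\to Y_k$.

\step2 Next we make the deformation convergent. Let
$\overline{\mathcal Y}$ be the closure of $\mathcal Y$ in some
$\PP^N\times\C$. It is flat and proper over $\C$; denote its central
fibre by $\overline Y$. Gluing $M$ to $\overline Y\setminus o$, we get
a compact complex space $\overline M$, possibly non-reduced at
infinity, and a map $\bar f\colon\overline M\to\overline Y$. The maps
$f_k$ glue in the same way to a formal deformation of $\bar f$ with
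target $\overline{\mathcal Y}$.

Let $(\overline M_s)_{s\in S}$ be a versal deformation of $\overline M$
\cite{Gr}. The functor of maps
$\overline M_s\to\overline{\mathcal Y}_t$ is represented by a complex
space $H$ over $S\times\C$ \cite{Po}. Our formal deformation defines a
formal section of $H\to\C$ through $\bar f$. By Artin's approximation
theorem \cite{Ar1}, there is a holomorphic section through $\bar f$
over a disc $\Delta$. We obtain a flat proper family
$\overline{\mathcal M}\to\Delta$ and a map
$\Phi\colon\overline{\mathcal M}\to\overline{\mathcal Y}|_\Delta$
extending $\bar f$.

\step3 Both families are flat, so $\Phi$ is an isomorphism over a
neighbourhood of $\overline Y\setminus o$. The analytic set over which
$\Phi$ is not an isomorphism thus meets the central fibre only in $o$.
After shrinking $\Delta$, it is finite over $\Delta$. Moreover,
$\Phi^{-1}(o)=E$. Hence, over a neighbourhood $\mathcal U$ of $o$ in
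$\mathcal Y$, the family $\overline{\mathcal M}$ is smooth over
$\Delta$ and the fibres of $\Phi$ have dimension at most $n$. So
$\mathcal Y_t\cap\mathcal U$ has a resolution which is an isomorphism
outside of finitely many points, with fibres of dimension at most $n$.

Let $y\in M'$ be a singular point. It lies over $o$. By Theorem
\ref{Nam}(i), the germ $(M',y)$ is isomorphic to a germ of
$\mathcal Y_t\cap\mathcal U$ for small $t\neq0$. It is therefore an
isolated singularity with a resolution whose exceptional set has
codimension at least two. The symplectic form of the smooth locus of
$M'$ extends to a symplectic form on this resolution. \epf

\subsection{Rational curves through the singular points}

The next estimate is due to Ran \cite[Corollary 5.1]{Ra}. We recall an
argument which makes it clear that no K\"ahler metric is involved.

\begin{lemma}\label{ran}
Let $\phi\colon\PP^1\to M$ be a non-constant map to a holomorphically
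symplectic manifold of dimension $2n$. Then
$\dim_\phi\Hom(\PP^1,M)\geq2n+1$.
\end{lemma}

\pf Let $\mathcal L$ be the complex Banach manifold of
$C^{1,\alpha}$-loops in $M$. Let $\mathcal L_\pm$ be the Banach
manifolds of $C^{1,\alpha}$-maps from the two closed hemispheres to $M$
which are holomorphic in the interior. Then
$\Hom(\PP^1,M)=\mathcal L_+\times_{\mathcal L}\mathcal L_-$. The
holomorphic $1$-form $\xi\mapsto\oint\Omega(\xi,\dot\gamma)$ on
$\mathcal L$ is closed, and is non-zero at every non-constant loop
$\gamma$. It vanishes on $\mathcal L_\pm$ by Cauchy's theorem. So near
$\phi$ both $\mathcal L_\pm$ map to the same smooth hypersurface of
$\mathcal L$. In a chart of this hypersurface, the difference of the
two maps is Fredholm of index $\chi(\phi^*TM)+1=2n+1$. Its zero set has
at least this dimension. \epf

\begin{proposition}\label{lift}
Let $g\colon M'\to Y$ be as in Proposition \ref{inherit}. Choose any
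symplectic resolution of each singular point of $M'$, and glue them to
a map $h\colon M''\to M'$. Let $Z$ be an irreducible component of
$g^{-1}(o)$, and $\nu\colon\tilde Z\to Z$ its normalization. Then
$\dim Z=n$, and $\nu$ lifts to a holomorphic map $\tilde Z\to M''$.
\end{proposition}

\pstep By Proposition \ref{notQ}, the connected set $g^{-1}(o)$ is not
a point, so $e=\dim Z$ is positive. Applying \eqref{small} to
$M''\to Y$, we get $e\leq n$. Let $L$ be a $g$-ample line bundle and
$B\in|L^{-1}|$. For small $\varepsilon>0$ the pair $(M',\varepsilon B)$
is klt, and $-(K_{M'}+\varepsilon B)$ is $g$-ample. So $Z$ is covered
by rational curves \cite{Kaw}.

Fix a point $x\in Z$ on a rational curve, at which both $M'$ and the
reduced fibre $g^{-1}(o)$ are smooth. We regard $x$ also as a point of
$\tilde Z$ and of $M''$. Let $d$ be the smallest $L$-degree of a
rational curve through $x$. Any cycle of rational curves of degree $d$
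through $x$ is irreducible and reduced. Since $Z$ is projective, this
has two consequences. First, the rational curves of degree $d$ through
$x$ sweep out a Zariski closed subset of $\tilde Z$. Second, by
bend-and-break, only finitely many of them pass through any given point
of $Z\setminus x$.

\step2 Let $\tilde\phi\colon\PP^1\to\tilde Z$ be a map of degree $d$
with $\tilde\phi(0)=x$ and $z=\tilde\phi(\infty)\neq x$. The map
$\nu\circ\tilde\phi$ lifts to a map $\phi\colon\PP^1\to M''$. Since $Y$
is affine, all small deformations of $\phi$ stay over $o$. They pass
close to $x$, so $h$ maps them to $Z$. Fixing the image of $0$
therefore imposes at most $e$ conditions. By Lemma \ref{ran}, the germ
at $\phi$ of the space of maps $\PP^1\to M''$ sending $0$ to $x$ has an
irreducible component of dimension at least $2n+1-e$. Let $(H,\phi)$ be
the normalization of this component.

The map $H\times\PP^1\to Z$ lifts to $\tilde Z$. Evaluating at
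$\infty$, we get holomorphic maps
\[
\alpha\colon(H,\phi)\to(\tilde Z,z),\qquad \beta\colon H\to M'',
\qquad \nu\circ\alpha=h\circ\beta .
\]
A map in $H$ is determined by its composition with $h$, and this
composition is birational onto its image by the minimality of $d$. So
Step 1 shows that $\alpha^{-1}(z)$ has dimension at most one, which
accounts for the automorphisms of $(\PP^1,0,\infty)$. Hence
\[
2n+1-e\leq\dim H\leq e+1 .
\]
We conclude that $e=n$ and $\dim H=n+1$. Choose a hypersurface
$H_1\subset H$ which meets $\alpha^{-1}(z)$ only in $\phi$. Then
$\alpha\colon(H_1,\phi)\to(\tilde Z,z)$ is a finite map of
$n$-dimensional germs. It is surjective, because its target is
irreducible.

\step3 In particular, the closed subset from Step 1 has an interior
point, so it is all of $\tilde Z$. Thus Step 2 applies to every point
$z\neq x$. The map $h^{-1}\circ\nu$ is holomorphic outside of the
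finite set $\nu^{-1}(\operatorname{Sing}M')$. Let $z$ be a point of
this set. Any sequence converging to $z$ eventually lifts to a sequence
in $H_1$ converging to $\phi$. So $h^{-1}\circ\nu$ has the limit
$\beta(\phi)$ at $z$. As $\tilde Z$ is normal, it extends
holomorphically to $z$. \epf

\subsection{The terminalization is smooth}

The last step compares the two Springer resolutions. The idea of using
the Mukai flop to exclude additional components goes back to
\cite[Lemma 8.11]{CMS}; it is also used in \cite{WW} and \cite{LL}.

\medskip

\noindent{\bf Proof of Theorem \ref{germ}:} We use induction on the
number $N(Y,o)$ from Lemma \ref{count}. By Corollary \ref{conical} we
may assume that $Y$ is conical. Let $g\colon M'\to Y$ be a
$\Q$-factorial terminalization. By Theorem \ref{LL}, it suffices to
show that $M'$ is smooth.

Suppose that $y\in M'$ is a singular point. It is resolvable by
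Proposition \ref{inherit}. Let $Z$ be a component of $g^{-1}(o)$
through $y$; it has dimension $n$ by Proposition \ref{lift}. Counting
the $n$-dimensional exceptional components of $M''\to Y$, we find that
$N(Y,o)\geq N(M',y)+1$. By induction, $(M',y)\cong(\mathcal C_n,0)$.

Choose $z\in\tilde Z$ over $y$. Near $z$, the map $\nu$ is a
holomorphic matrix-valued function $A$ which vanishes at $z$ and has
rank one elsewhere. By Proposition \ref{lift}, it lifts to {\it both}
Springer resolutions. This means that the image and the kernel of $A$
extend holomorphically to $z$. So $A=u\cdot a\otimes b$, where the
vector $a$ and the covector $b$ are holomorphic and nowhere zero, and
$u$ is a holomorphic function. Then $u$ has an isolated zero on a space
of dimension $n\geq2$, a contradiction. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moser's argument and the normal form}\label{sec-moser}
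%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Theorem \ref{germ} and Proposition \ref{springer}, we may assume
that $E$ is the zero section of $T^*\PP^n$, and that $\Omega$ is a
symplectic form on a disc bundle around it. The normal form now follows
from \cite[Theorem 1.2]{AV}. In our situation the deformation to the
normal cone used there is explicit, and we give the short argument.

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} Let $\delta_s$ be the
fibrewise multiplication by $s$, let $v$ be the Euler field, and let
$\omega$ be the standard symplectic form. Expand
$\Omega=\sum_{k\geq0}\Omega_k$ into closed forms of weight $k$. The
form $\Omega_0$ comes from $\PP^n$, so it is zero. For $k\geq1$ we have
$\Omega_k=d\alpha_k$, where $\alpha_k=\frac1k\iota_v\Omega_k$ vanishes
at all points of $E$. The form $\alpha_1$ is horizontal and linear
along the fibres, so it is a section of $\End(T\PP^n)$. All such
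sections are scalar, hence $\Omega_1=c\,\omega$.

For $s\in[0,1]$ put
$\Omega^{(s)}=s^{-1}\delta_s^*\Omega=\sum_k s^{k-1}\Omega_k$. If
$\Omega^n=u\,\omega^n$, then
$(\Omega^{(s)})^n=(u\circ\delta_s)\,\omega^n$. So all these forms are
symplectic, and $c\neq0$. Define holomorphic vector fields $v_s$ by
\[
\iota_{v_s}\Omega^{(s)}=-\sum_{k\geq2}(k-1)s^{k-2}\alpha_k .
\]
They vanish on the compact set $E$. Therefore their flow $\Psi_s$
exists near $E$ for all $s\in[0,1]$, and it satisfies
$\Psi_s^*\Omega^{(s)}=c\,\omega$. The required isomorphism is
$\Psi_1\circ\delta_{1/c}$. \epf

\begin{corollary}\label{relative}
Let $f\colon M\to Y$ be any symplectic resolution, and $y$ a singular
point of $Y$. Suppose that the rank $2m$ of the Poisson structure of
$Y$ at $y$ equals $\dim_y\operatorname{Sing}Y$, and that
$\dim Y=2m+2k$ with $k\geq2$. Then $f^{-1}(y)\cong\PP^k$, and its
neighbourhood is symplectically biholomorphic to a neighbourhood of
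$\PP^k\times\{0\}$ in $T^*\PP^k\times\C^{2m}$.
\end{corollary}

\pf As in the proof of Darboux's theorem, choose $2m$ functions near
$y$ with canonical Poisson brackets. Their Hamiltonian flows split $Y$
near $y$, and $M$ near the compact set $f^{-1}(y)$. They identify $f$
with the product of a symplectic resolution $M_1\to Y_1$ and a ball in
$\C^{2m}$. By assumption, $Y_1$ has an isolated singularity. A
symplectic resolution is an isomorphism over the smooth locus, so
Theorem \ref{main} applies to $M_1$. \epf

When $Y$ is a symplectic variety, the condition on the rank holds at a
general point of every component of $\operatorname{Sing}Y$
\cite[Theorem 2.3]{Kal}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A cone with only non-projective symplectic resolutions}
\label{sec-example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{example}. The cone is a quotient of a toric
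hyperk\"ahler variety \cite{BD} by the symmetric group $S_4$. Its shape
is suggested by the Coulomb branches of quivers with several loops
(compare \cite{FG}), but we use nothing from that theory. The
resolution is glued from local ones, as in \cite{KS1}.

\subsection{The partial resolution}

Let $I$ be the set of the twelve ordered pairs $(i,j)$ of distinct
elements of $\{1,2,3,4\}$. The torus $(\C^*)^I$ acts on $T^*\C^I$, with
coordinates $z_{ij},w_{ij}$. Put
$T=\{t\in(\C^*)^4\ |\ \prod t_i=1\}$, and let $K$ be the kernel of the
surjection
\[
(\C^*)^I\to T,\qquad t_i=\prod_{j\neq i}s_{ij}s_{ji}^{-1}.
\]
Let $X$ be the GIT symplectic quotient of $T^*\C^I$ by $K$ at the zero
level, linearized so that $\prod z_{ij}$ is a semi-invariant. It has
dimension six, and $T$ acts on it. The group $S_4$ acts symplectically
by permuting the indices. We put
\[
\overline X=X/S_4,\qqu Y=\Spec H^0(X,\calo_X)^{S_4}.
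\]
The map $\overline X\to Y$ is projective and birational. The scalar
action contracts $Y$ to a point, and the symplectic form has weight
two.

By the Kempf--Ness theorem, $X$ is the quotient, by the maximal compact
subgroup of $K$, of the set of solutions of
\begin{equation}\label{moment}
z_{ij}w_{ij}=x_i-x_j,\qquad |z_{ij}|^2-|w_{ij}|^2=r_i-r_j+1 .
\end{equation}
Here $u_i=(r_i,x_i)\in\R\times\C$ are arbitrary points with
$\sum u_i=0$. Let $G_u$ be the graph on $\{1,2,3,4\}$ with an arrow
$(i,j)$ whenever $z_{ij}=w_{ij}=0$, that is, whenever $u_j-u_i=(1,0)$.
The stabilizer of a solution in $K$ is $H_1(G_u,\C^*)$.

For each $u$ there is a distinguished solution, in which
$z_{ij}\geq0$, and $w_{ij}\geq0$ if $z_{ij}=0$. It is fixed by the
stabilizer $W_u\subset S_4$ of $u$. The fibre of $X$ over $u$ is the
orbit of this solution under the compact torus of $T$. It is thus
$W_u$-equivariantly identified with
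\begin{equation}\label{fibre}
\Big\{(t_C)\in(S^1)^{\pi_0(G_u)}\ \Big|\ \prod t_C=1\Big\},
\qquad\text{where } t_C=\prod_{i\in C}t_i .
\end{equation}

Since each arrow raises $r$ by one, the graph $G_u$ is either a forest
or a $4$-cycle. The vertices of a $4$-cycle occupy consecutive levels
with multiplicities $(1,2,1)$ or $(2,2)$. Each of the two types gives a
single point of $\overline X$. We denote these points by $p_1$ and
$p_2$.

Using $\mathfrak{sl}_4\cong\mathfrak{so}_6=\Lambda^2\C^6$, we view
$\mathcal C_3$ as the cone of bivectors of isotropic planes in $\C^6$.
Let $\rho_1,\rho_2\in O_6$ be the reflections in two orthonormal
vectors $e_1,e_2$. Write $\mathfrak t=\operatorname{Lie}T$.

\begin{lemma}\label{models}
The germs of $\overline X$ at $p_1$ and $p_2$ are those of
$\mathcal C_3/\langle\rho_1\rangle$ and
$\mathcal C_3/\langle\rho_1,\rho_2\rangle$ at the vertex. Every other
germ of $\overline X$ is a germ of
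$(\mathfrak t\oplus\mathfrak t^*)/S_4$.
\end{lemma}

\pstep Suppose that $G_u$ is a forest, so that $X$ is smooth over $u$.
If $u_a=u_b$, then the vertices $a,b$ have the same neighbours. So they
are both isolated, or lie in the same component. By \eqref{fibre}, the
stabilizer $H\subset S_4$ of a point $(t_C)$ is therefore a Young
subgroup. This point is the translate of the distinguished solution by
an $H$-invariant element of $T$: take $t_i=t_C^{1/|C|}$ for $i\in C$.
At the distinguished solution, the tangent space is the sum of the
$H$-module $\C^I/\operatorname{Lie}K=\mathfrak t$ and its dual. So we
get the germ of $(\mathfrak t\oplus\mathfrak t^*)/H$ at the origin,
which is a germ of $(\mathfrak t\oplus\mathfrak t^*)/S_4$.

\step2 Suppose that $G_u$ is a $4$-cycle. For each pair $(i,j)$ which
is not an arrow, exactly one of $z_{ij},w_{ij}$ is non-zero. Use $K$ to
make these coordinates equal to $1$. This identifies a neighbourhood of
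our point with the symplectic quotient of $T^*\C^4$ by
$H_1(G_u,\C^*)=\C^*$. The coordinates on $\C^4$ are indexed by the
arrows, and $W_u$ permutes them.

Orient the cycle. For an arrow $\epsilon$, put
$(a_\epsilon,b_\epsilon)=(z_\epsilon,w_\epsilon)$ if it agrees with the
orientation, and $(a_\epsilon,b_\epsilon)=(w_\epsilon,-z_\epsilon)$
otherwise. The matrix $A=ab^t$ identifies the quotient with
$\mathcal C_3$. A transposition in $W_u$ exchanges two opposite
vertices, so it reverses the cycle and moves every arrow. Hence it acts
by $A\mapsto-JA^tJ^{-1}$, where $J$ is skew-symmetric. This involution
fixes $\mathfrak{sp}_4\cong\mathfrak{so}_5$, so it is induced by a
reflection of $\C^6$.

The group $W_u$ is generated by one transposition for $p_1$, and by two
commuting transpositions for $p_2$. It remains to note that two
distinct reflections which commute in $O_6/\pm1$ have orthogonal
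vectors. \epf

\begin{lemma}\label{factorial}
The variety $\overline X$ is $\Q$-factorial, and its singular locus
$\Sigma$ is irreducible.
\end{lemma}

\pf By Lemma \ref{models}, $\Sigma$ is the image of the fixed locus of
the transposition $(12)$, and this locus has pure complex dimension
four. Consider its part where $G_u$ has no arrows. This part is smooth,
and it is connected, being fibred in connected $2$-tori over a
connected open subset of $\R^6$. The rest has real dimension at most
$3+2$ by \eqref{fibre}. So $\Sigma$ is irreducible.

The open set $\{\prod z_{ij}\neq0\}\subset X$ is $T\times\C^3$, and its
class group is trivial. By \eqref{fibre}, the fibres of
$x\colon X\to\C^3$ have dimension three. Hence each component of the
divisor $Z_{ij}=\{z_{ij}=0\}$ dominates the hyperplane $x_i=x_j$. Over
a general point of this hyperplane, \eqref{moment} shows that all the
other $z$-coordinates are non-zero on $Z_{ij}$. So the fibre is a
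quotient of $(\C^*)^{11}\times\C$, and $Z_{ij}$ is irreducible.

Thus the $Z_{ij}$ generate $\operatorname{Cl}(X)$, and $S_4$ permutes
them transitively. The invariant part of $\operatorname{Cl}(X)_\Q$ is
spanned by $\sum Z_{ij}$. This is the class of the GIT polarization,
which is $\Q$-Cartier. So every Weil divisor on $\overline X$ is
$\Q$-Cartier. \epf

\subsection{The resolution and the terminalization}

At a general point of $\Sigma$, the variety $\overline X$ has a
transversal $A_1$-singularity. Let
$\mathcal A_k\subset\calo_{\overline X}$ be the ideal of functions
vanishing to order at least $k$ at all such points, and put
$\mathcal A=\bigoplus_{k\geq0}\mathcal A_k$.

\medskip

\noindent{\bf Proof of Theorem \ref{example}. Step 1:} The quotient
$(\mathfrak t\oplus\mathfrak t^*)/S_4$ has a crepant resolution by the
Hilbert scheme of four points in $\C^2$ with sum zero. The negative of
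its exceptional divisor is relatively ample. By Lemma \ref{models}, it
follows that $\Proj\mathcal A$ is a crepant resolution over
$\overline X\setminus\{p_1,p_2\}$.

\step2 We resolve $p_1$ and $p_2$. Let $Q_3\subset\PP(e_1^\perp)$ be
the quadric of isotropic lines. Consider the variety of pairs
$(\ell,A)$, where $\ell\in Q_3$ and
$A\in\mathcal C_3\cap(\ell\wedge\C^6)$. It is projective and
birational over $\mathcal C_3$, since a general isotropic plane meets
$e_1^\perp$ in one line. Its fibre over $\ell$ is the quadric cone in
$\ell\otimes\ell^\perp/\ell$. The quotient of this cone by $\rho_1$ is
$\ell\otimes(\ell^\perp\cap e_1^\perp)/\ell=T^*_\ell Q_3$. We recover
the well-known crepant resolution
\[
M_1=T^*Q_3\longrightarrow\mathcal C_3/\langle\rho_1\rangle .
\]
The fixed locus of $\rho_2$ in $T^*Q_3$ is $T^*Q_2$, where
$Q_2=Q_3\cap e_2^\perp$. It has codimension two. So the blow-up $M_2$
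of $T^*Q_3/\langle\rho_2\rangle$ in its reduced singular locus is a
crepant resolution of $\mathcal C_3/\langle\rho_1,\rho_2\rangle$.

Outside of the vertices, these two cones have only transversal
singularities of types $A_1$ and $A_1\times A_1$. There $M_1$ and $M_2$
resolve each $A_1$-factor minimally, so they agree with
$\Proj\mathcal A$. Gluing the three pieces, we obtain a complex
manifold $M$ and a proper crepant map $M\to\overline X$. The symplectic
form extends to $M$, because $\overline X$ is locally a finite quotient
of a symplectic variety. The extension is non-degenerate by crepancy.
Thus $Y$ is a conical symplectic variety, and $M\to Y$ is a symplectic
resolution.

\step3 By Lemma \ref{factorial}, the map $M\to\overline X$ has only one
exceptional divisor $D$. We show that on $M_2$ the divisor $-D$ is
relatively nef, but not relatively ample.

Locally over $p_2$ we have $D=D_1+D_2$, where $D_1$ comes from $M_1$,
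and $D_2$ is the divisor of the blow-up. Let $\eta$ be the pullback of
the hyperplane class under $M_2\to Q_3/\langle\rho_2\rangle=\PP^3$. The
exceptional divisor of $M_1$ is cut out by the quadratic form on the
fibres of $T^*Q_3$, which is a $\rho_2$-invariant section of the
pullback of $\calo_{Q_3}(-2)$. Hence
\[
-D=2\eta-D_2 .
\]
Because of the $\C^*$-action, it is enough to test nefness on the fibre
over the vertex. This fibre has two components.

The first one is the strict transform $P\cong\PP^3$ of
$Q_3/\langle\rho_2\rangle$. The divisor $D_2$ cuts out the reduced
branch quadric on $P$, so $D|_P\equiv0$.

The second one is the bundle of lines $\PP(N)\to Q_2$, where
$N=\calo(1)\oplus\calo(-1)$ is the normal bundle of $T^*Q_2$ in
$T^*Q_3$, restricted to $Q_2$. Here $-D_2$ restricts to
$\calo_{\PP(N)}(2)$. So $-D$ restricts to twice the tautological class
of the nef bundle $N^*(1)=\calo\oplus\calo(2)$.

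\step4 Let $M'\to\overline X$ be a $\Q$-factorial terminalization; it
is also one for $Y$. It extracts the same divisors as $M$, that is,
only $D$. Since $\overline X$ is $\Q$-factorial, the negative of this
divisor is relatively ample on $M'$ \cite[Lemma 2.62]{KM}. Therefore
$M'=\Proj\mathcal A$.

By Step 3 and the base point free theorem, $-D$ is relatively semiample
on $M_2$. So over a neighbourhood of $p_2$ there is a crepant morphism
$M_2\to M'$ which contracts $P$. A crepant modification of a manifold
is an isomorphism, hence $M'$ is singular. By Theorem \ref{Nam}(ii),
$Y$ has no projective symplectic resolution.

In higher dimensions we take $Y\times\C^{2k}$. It is resolved by
$M\times\C^{2k}$, and has the singular $\Q$-factorial terminalization
$M'\times\C^{2k}$. \epf

{\small
\begin{thebibliography}{BCHM}

\bibitem[AV]{AV} E. Amerik, M. Verbitsky, {\it Normal form of
bimeromorphically contractible holomorphic Lagrangian submanifolds},
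arXiv preprint, November 2023.

\bibitem[AP]{AP} M. Arbo, N. Proudfoot, {\it Hypertoric varieties and
zonotopal tilings}, IMRN (2016).

\bibitem[Ar1]{Ar1} M. Artin, {\it On the solutions of analytic
equations}, Invent. Math. 5 (1968).

\bibitem[Ar2]{Ar2} M. Artin, {\it Algebraic approximation of structures
over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem[BD]{BD} R. Bielawski, A. Dancer, {\it The geometry and
topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. 8 (2000).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\it
Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010).

\bibitem[BF]{BF} M. Brion, B. Fu, {\it Symplectic resolutions for
conical symplectic varieties}, IMRN (2015).

\bibitem[CMS]{CMS} K. Cho, Y. Miyaoka, N. Shepherd-Barron, {\it
Characterizations of projective space and applications to complex
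symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002).

\bibitem[FG]{FG} M. Finkelberg, E. Goncharov, {\it Coulomb branch of a
multiloop quiver gauge theory}, Funct. Anal. Appl. 53 (2019).

\bibitem[FK]{FK} H. Flenner, S. Kosarew, {\it On locally trivial
deformations}, Publ. RIMS 23 (1987).

\bibitem[Gr]{Gr} H. Grauert, {\it Der Satz von Kuranishi f\"ur kompakte
komplexe R\"aume}, Invent. Math. 25 (1974).

\bibitem[Kal]{Kal} D. Kaledin, {\it Symplectic singularities from the
Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, {\it Period map for
non-compact holomorphically symplectic manifolds}, GAFA 12 (2002).

\bibitem[KS1]{KS1} D. Kaplan, T. Schedler, {\it Crepant resolutions of
stratified varieties via gluing}, arXiv:2311.07539.

\bibitem[KS2]{KS2} D. Kaplan, T. Schedler, {\it Nonprojective crepant
resolutions of quiver varieties}, arXiv:2505.08624.

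\bibitem[Kaw]{Kaw} Y. Kawamata, {\it On the length of an extremal
rational curve}, Invent. Math. 105 (1991).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LL]{LL} D. Li, Y. Li, {\it Isolated symplectic singularities
admitting symplectic resolutions}, arXiv:2611.04630.

\bibitem[N1]{N1} Y. Namikawa, {\it Flops and Poisson deformations of
symplectic varieties}, Publ. RIMS 44 (2008).

\bibitem[N2]{N2} Y. Namikawa, {\it Poisson deformations of affine
symplectic varieties}, Duke Math. J. 156 (2011).

\bibitem[Od]{Od} Y. Odaka, {\it Symplectic singularity as
hyperK\"ahler cone}, arXiv:2610.35510.

\bibitem[Po]{Po} G. Pourcin, {\it Th\'eor\`eme de Douady au-dessus de
$S$}, Ann. Scuola Norm. Sup. Pisa 23 (1969).

\bibitem[Ra]{Ra} Z. Ran, {\it Hodge theory and deformations of maps},
Compositio Math. 97 (1995).

\bibitem[WW]{WW} J. Wierzba, J. Wi\'sniewski, {\it Small contractions
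of symplectic 4-folds}, Duke Math. J. 120 (2003).

\bibitem[XZ]{XZ} C. Xu, Z. Zhuang, {\it Stable degeneration,
non-degenerate forms, and Kaledin's conjecture}, with an appendix by
H. Guenancia, arXiv:2606.02401.

\end{thebibliography}
}

\end{document}
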